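# The fundamental theorem of asset pricing in large markets needs one limit or ω₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider markets given by an arbitrary family of semimartingales, with jumps allowed. Limits of admissible portfolios can be traded as new funds, and limits can then be taken again. We prove that a local martingale deflator exists if and only if no countable number of such rounds produces asymptotic arbitrage. Corresponding theorems hold for pricing measures and superhedging.

The iteration cannot be avoided. The first arbitrage can appear at any nonzero countable ordinal. Existence of an equivalent martingale measure is a complete analytic property, already for one-period markets with three-valued assets, so no Borel test on sequences of portfolios characterizes it. Finally, we identify exactly the filtrations on which one round always suffices. On every other filtration, no countable number of rounds does.

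## 1. The problem and previous results

With finitely many assets there are two fundamental theorems. No free lunch with vanishing risk is equivalent to the existence of an equivalent σ-martingale measure (Delbaen–Schachermayer [DS]). No arbitrage of the first kind is equivalent to the existence of a local martingale deflator (Takaoka–Schweizer [TS]; see also [KKS]). In both, the obstruction to pricing is a sequence of portfolios.

The theory of large markets, begun by Kabanov and Kramkov [KK], asks for such theorems with infinitely many assets. The best previous results are these.

1. Absence of asymptotic arbitrage of the first kind is characterized by contiguity [KK, KS]. Rokhlin [R] showed that it is equivalent to tightness of the numéraire portfolios of the small markets. On one probability space it yields a *supermartingale* deflator [K1].

2. Pricing measures are characterized by the weak-star no-free-lunch conditions of Kreps [Kr] and Klein [Kl1]. Examples in [Kl1, S] rule out particular sequential replacements.

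3. Cuchiero, Klein and Teichmann [CKT] obtain a separating measure from a sequential condition, NAFLVR. The current arXiv version makes a coherence assumption: an admissible limit portfolio bounded below by −1 must be a limit of finite portfolios with that same bound.

4. For continuous prices the theory is complete (Klein [Kl2], Kardaras [K2]). Kardaras points out that his theorem does not extend as it stands to jumps.

5. De Donno, Guasoni and Pratelli [DGP, Theorem 3.1] state a superhedging duality using one round of limits. We show below that it needs an additional hypothesis.

We prove fundamental theorems without continuity or coherence, show that no sequential version of them exists, and determine when the classical form is valid.

## 2. Results

Fix a filtered probability space on $[0,1]$ satisfying the usual conditions, with $\mathcal F_0$ trivial and $\mathcal F=\mathcal F_1$. Stopping times may equal $\infty$. Limits and closures of semimartingales refer to the Emery topology.

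A *market* is any family $(S^i)_{i\in I}$ of real semimartingales. Let $\mathcal G$ be the vector space of stochastic integrals $H\cdot S^J$ with $J\subset I$ finite.

For a set $\mathcal A$ of semimartingales, let $[\mathcal A]$ consist of the finite sums
$$X=\sum_jH^j\cdot X^j,\qquad X^j\in\mathcal A,\quad H^j\ge0\text{ bounded and predictable},$$
that satisfy $X\ge-1$. These are the gains from holding funds in $\mathcal A$ within a unit credit line. Define the *levels*
$$\mathcal X_0=\{X\in\mathcal G:X\ge-1\},\qquad 
\mathcal X_\alpha=\operatorname{cl}\Big[\bigcup_{\beta<\alpha}\mathcal X_\beta\Big]\quad(0<\alpha<\omega_1),$$
and put $\mathcal X_*=\bigcup_{\alpha<\omega_1}\mathcal X_\alpha$. The levels are convex and increasing. The set $\mathcal X_1=\operatorname{cl}\mathcal X_0$ is the class of 1-admissible generalized portfolios of [DGP, CKT].

Consider two conditions.

- **NAA(α):** the set $K_\alpha=\{X_1:X\in\mathcal X_\alpha\}$ is bounded in probability.
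- **NFLVR(α):** the norm closure of $(\operatorname{cone}K_\alpha-L^0_+)\cap L^\infty$ meets $L^\infty_+$ only in $0$.

Thus NAA(0) is the condition studied in [KK, R], and NFLVR(1) is NAFLVR.

Let $\mathcal M$ be the set of probabilities $Q\sim P$ under which every $X\in\mathcal X_0$ is a supermartingale. Let $\mathcal Z$ be the set of strictly positive **local martingales** $Z$, with $Z_0=1$, such that $Z(1+X)$ is a supermartingale for every $X\in\mathcal X_0$.

For locally bounded assets these are the equivalent local martingale measures and the local martingale deflators (Lemma 4). In general $\mathcal M$ is the set of equivalent separating measures, and it need not contain a σ-martingale measure [CKT].

**Theorem A (general fundamental theorem).** *For every market the following hold.*

(a) *These conditions are equivalent:*

- (i) *NAA(α) holds for every $\alpha<\omega_1$.*
- (ii) *There is a numéraire portfolio: a strictly positive $V\in1+\mathcal X_*$ such that $(1+X)/V$ is a supermartingale for all $X\in\mathcal X_*$.*
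- (iii) $\mathcal Z\ne\emptyset$.

(b) *$\mathcal M\neq\emptyset$ if and only if NFLVR(α) holds for every $\alpha<\omega_1$.*

(c) *Let $\mathcal Z\ne\emptyset$ and $g\in L^0_+$. Then $g\le1+X_1$ for some $X\in\mathcal X_*$ if and only if $\sup_{Z\in\mathcal Z}E[Z_1g]\le1$. If $\mathcal M\ne\emptyset$, this is also equivalent to $\sup_{Q\in\mathcal M}E_Qg\le1$.*

Whether the iteration is needed depends on the following property of the filtration, which says that every surprise has a predictable bound.

> **(PB)** For each stopping time $\tau$, every real $\mathcal F_\tau$-measurable variable is dominated on $\{\tau<\infty\}$ by a real $\mathcal F_{\tau-}$-measurable variable.

It holds for Brownian filtrations and for finitely branching trees. It fails in a one-period model with infinitely many states. It also fails for a compound Poisson filtration whose jump law has infinite support.

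**Theorem B (impossibility).** *Suppose (PB) fails. There is a sequence $(S^i)_{i\in\mathbb N}$ of bounded single-jump processes, each taking at most three values, such that every finite subfamily has an equivalent martingale measure. Its submarkets $I\subset\mathbb N$ have the following properties.*

(a) *The sets $\{I:\mathcal M(I)\ne\emptyset\}$ and $\{I:\mathcal Z(I)\ne\emptyset\}$ coincide and are complete analytic in $2^{\mathbb N}$.*

(b) *For every $1\le\alpha<\omega_1$, some submarket satisfies NAA(α) and NFLVR(β) for all $\beta<\alpha$, yet $\mathcal X_\alpha$ contains a nonnegative process with nonzero terminal value. For this submarket $\mathcal Z=\mathcal M=\emptyset$.*

(c) *For every $1\le\alpha<\omega_1$, there are a submarket with $\mathcal M\ne\emptyset$ and an indicator claim $g$ such that*
$$\inf\{x:x+X_1\ge g\text{ for some }X\in\operatorname{cone}\mathcal X_\alpha\}>\sup_{Q\in\mathcal M}E_Qg .$$

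Part (b) with $\alpha=2$ shows that the coherence assumption of [CKT] cannot be dropped. Part (c) with $\alpha=1$ is a counterexample to the duality in [DGP]. Part (a) excludes every repair by another sequential condition.

**Corollary B1 (no sequential fundamental theorem).** *Let $C$ be a Polish space and let $R\subset2^{\mathbb N}\times C$ be Borel. Call $c$ an arbitrage certificate for $I$ if $(I,c)\in R$. Suppose no submarket with an equivalent martingale measure has a certificate. Then some submarket has neither a certificate nor a local martingale deflator.*

In the one-period model, a certificate can be any sequence or multiply indexed array of finite portfolios. The test can impose any Borel requirements on convergence, losses, probabilities or expected utilities.

Rokhlin [R, Section 3] showed that, on finite probability spaces, the minimal reverse entropy martingale measures decide one-sided contiguity. No such rule exists for the bicontiguity in Klein's fundamental theorem.

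**Corollary B2.** *Consider sequences of arbitrage-free one-period markets on finite probability spaces. No Borel rule for choosing equivalent martingale measures $(Q^n)$ produces a sequence bicontiguous with $(P^n)$ whenever one exists.*

For the positive result, call a market **tame** if the following holds. Whenever $X^n\in\mathcal G$ and $\sup_t|X^n_t|\to0$ a.s., some real-valued predictable process $L$ satisfies $|\Delta X^n|\le L$ for all $n$. This is a uniform relative of the σ-boundedness of Kramkov and Sîrbu [KrS].

**Theorem C (tame markets).** *In a tame market,*
$$\mathcal X_*=\mathcal X_1=\{X\in\operatorname{cl}\mathcal G:X\ge-1\}.$$
*Hence Theorem A(c) holds at level one. Moreover:*

(a) *NAA(0), the drift condition (D) of Section 5.3, and the existence of a strictly positive local martingale $Z$ making every $ZS^i$ a σ-martingale are equivalent.*

(b) *NFLVR(1) is equivalent to the existence of an equivalent σ-martingale measure.*

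*A market is tame in each of these cases:*

1. *All prices are continuous.*
2. *The filtration satisfies (PB).*
3. *$\Delta S^i=(\beta^i)^\top\Delta R$, with $\beta^i$ predictable and $R$ one finite-dimensional semimartingale with bounded jumps.*
4. *$\Delta S^i=\sum_{k\ge1}\beta^{ik}\Delta N^k$, with $\beta^{ik}$ predictable. Here the $N^k$ are counting processes without common jumps, whose predictable intensities lie in $\{0\}\cup[\delta,\infty)$ for a fixed $\delta>0$.*

This extends the fundamental theorem and hedging duality of [K2] to markets with jumps. Theorems B and C together give a dichotomy.

**Theorem D (one limit or ω₁).** *For a filtered probability space, the following are equivalent.*

1. *(PB) holds.*
2. *Every market satisfying NAA(0) has $\mathcal Z\ne\emptyset$.*
3. *Every market satisfying NFLVR(1) has $\mathcal M\ne\emptyset$.*
4. *There is $\alpha<\omega_1$ such that every countable market of bounded assets satisfying NFLVR(α) has $\mathcal Z\ne\emptyset$.*

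## 3. Proof of Theorem A

### 3.1 Published results used

Call $\mathcal X$ *saturated* if it is a nonempty closed set of semimartingales, null at zero and bounded below by $-1$, with $[\mathcal X]=\mathcal X$. Every sequence in $\mathcal X_*$ lies in a single level, so $\mathcal X_*$ is saturated. So is $\{X^\tau:X\in\mathcal X_*\}$ for every stopping time $\tau$.

For saturated $\mathcal X$, put $K=\{X_1:X\in\mathcal X\}$ and $C=(\operatorname{cone}K-L^0_+)\cap L^\infty$.

**(F1)** (Kabanov [Ka], following [DS]; see [CT, Section 2].) The class $\mathcal X$ satisfies NFLVR if and only if $K$ is bounded in probability and $K\cap L^0_+=\{0\}$. In that case $C$ is weak-star closed, and some $Q\sim P$ satisfies $E_QX_1\le0$ for all $X\in\mathcal X$.

Every $X\in\mathcal X$ is then a $Q$-supermartingale. To see this, test with $(k+1)^{-1}1_{A\cap\{X_s\le k\}}1_{]s,t]}\cdot X$ for $A\in\mathcal F_s$, and let $k\to\infty$.

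**(F2)** (Kardaras [K1, Theorem 1.7].) If $K$ is bounded in probability, then $1+\mathcal X$ contains a numéraire portfolio.

The fork-convexity required there holds. Rebalancing at time $s$ produces gains $X^s+a1_{]s,1]}\cdot X'+a'1_{]s,1]}\cdot X''$ with $\mathcal F_s$-measurable $a,a'\ge0$. Setting $a=a'=0$ on $\{a+a'>n\}$ gives approximations in $[\mathcal X]$.

**(F3)** ([CT, Sections 3 and 5].) If $K$ is bounded in probability, every element of its $L^0$-closure is dominated by an element of $K$.

We recall why boundedness suffices here. The element is dominated by a maximal element $h=\lim X^n_1$ of the closure. Suppose $(X^n)$ is not Cauchy uniformly in probability. Then there is $\delta>0$ such that, for arbitrarily large $n,m$, the process $X^n-X^m$ exceeds $\delta$ with probability at least $\delta$. Switching from $X^n$ to $X^m$ at that moment and taking convex combinations contradicts maximality. Theorem 5.1 of [CT] upgrades the resulting convergence to Emery convergence, so $h\in K$.

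### 3.2 Two lemmas

**Lemma 1.** *Let $Q\sim P$ and let $\tau$ be a stopping time. If $X^\tau$ is a $Q$-supermartingale for all $X\in\mathcal X_0$, the same holds for all $X\in\mathcal X_*$. Consequently, $Z(1+X)$ is a supermartingale for all $Z\in\mathcal Z$ and $X\in\mathcal X_*$.*

*Proof.* Use induction on the level. A finite sum of integrals of bounded nonnegative predictable processes against supermartingales has the form $M-A$. Here $M$ is a local martingale, $A$ is increasing, and both start at zero. If $M-A\ge-1$, then $M\ge-1$ is a supermartingale and $A_1\le1+M_1$ is integrable. Hence $M-A$ is a supermartingale. Conditional Fatou passes the property to limits.

For the last assertion, localize $Z$ by stopping times $\tau$, apply the first assertion to $Q=Z^\tau_1\cdot P$, and use Fatou again. ∎

The next lemma is the step that produces a local martingale from the numéraire portfolio. It uses no characteristics and no bound on the dimension.

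**Lemma 2.** *Let $V$ be a numéraire portfolio in $1+\mathcal X_*$. Put*
$$Y=1/V,\qquad N_t=E[Y_1\mid\mathcal F_t],\qquad \tau_n=\inf\{t:N_t<Y_t/n\}.$$
*Then $\tau_n$ increases and a.s. equals $\infty$ eventually. Each class $\{X^{\tau_n}:X\in\mathcal X_*\}$ satisfies NFLVR.*

*Proof.* The first assertion follows from $\inf_tN_t>0$ and $\sup_tY_t<\infty$. Boundedness in probability follows from $E[Y_1(1+X_1)]\le1$. By (F1), it remains to exclude arbitrage.

Let $X=X^{\tau_n}\in\mathcal X_*$ satisfy $X_1\ge0$. Let $a\in[0,1]$ be the least constant with $X\ge-a$, and suppose $a>0$. Saturation gives $X/a\in\mathcal X_*$. By minimality and right-continuity, there is a deterministic $t$ for which
$$A=\{1+X_t/a<1/n\}$$
has positive probability. On $A$ we have $X_t<0\le X_1$, so $t<\tau_n$. Thus, on $A$,
$$Y_t/n\le N_t\le E[Y_1(1+X_1/a)\mid\mathcal F_t]\le Y_t(1+X_t/a)<Y_t/n,$$
a contradiction.

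Hence $X\ge0$, and $kX\in\mathcal X_*$ for all $k$. Boundedness in probability forces $X_1=0$. ∎

### 3.3 Completion of the proof

**(a)** Condition (i) says that $\{X_1:X\in\mathcal X_*\}$ is bounded in probability, because every sequence lies in one level. So (F2) gives (i)⇒(ii), and Lemma 1 gives (iii)⇒(i).

Assume (ii). Let $\mathcal M_n$ be the set of $Q\sim P$ making $X^{\tau_n}$ a supermartingale for all $X\in\mathcal X_*$. These sets decrease. They are nonempty by Lemma 2 and (F1). Choose $Q_n\in\mathcal M_n$ with density process $Z^n$, put $\tau_0=0$, and define
$$Z=\prod_{n\ge1}\frac{(Z^n)^{\tau_n}}{(Z^n)^{\tau_{n-1}}}.\tag{1}$$
The product is a.s. finite and strictly positive. With $\xi_n=Z_{\tau_{n-1}}/Z^n_{\tau_{n-1}}$,
$$\big(Z(1+X)\big)^{\tau_m}=1+\sum_{n\le m}\big(\xi_n1_{]\tau_{n-1},\tau_n]}\big)\cdot\big(Z^n(1+X^{\tau_n})\big).$$
The integrands are nonnegative and locally bounded. The integrators are supermartingales, and they are martingales when $X=0$. Thus $Z$ is a local martingale. Each $Z(1+X)$ is a nonnegative local supermartingale, hence a supermartingale. This proves $Z\in\mathcal Z$.

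**(b)** Necessity follows from Lemma 1. Conversely, NFLVR at all levels is NFLVR for $\mathcal X_*$, so (F1) applies.

**(c)** Necessity again follows from Lemma 1. Suppose $\sup_{\mathcal Z}E[Z_1g]\le1$, and put $g_n=(g\wedge n)1_{\{\tau_n=\infty\}}$.

Given $Q\in\mathcal M_n$, choose $Q_1=\dots=Q_n=Q$ in (1). Then $Z_1=dQ/dP$ on $\{\tau_n=\infty\}$, so $E_Qg_n\le1$. By mixing, this inequality also holds for every absolutely continuous separating measure of the class stopped at $\tau_n$.

Now (F1) and the bipolar theorem give $g_n\le1+X^n_1$ for some $X^n\in\operatorname{cone}\mathcal X_*$ stopped at $\tau_n$. This process is a $Q$-supermartingale with terminal value at least $-1$. Therefore $X^n\ge-1$ and $X^n\in\mathcal X_*$.

Since $g_n\uparrow g$, Komlós' lemma and (F3) give $g\le1+X_1$ for some $X\in\mathcal X_*$. If $\mathcal M\neq\emptyset$, the same argument works with $\tau_n\equiv\infty$ and $\mathcal M_n=\mathcal M$. ∎

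## 4. Proof of Theorem B

We encode trees in markets. The use of trees and ranks follows the theory of weak-star derived sets, which goes back to Mazurkiewicz and Banach (see [O]). The form of the impossibility statement is modelled on the Kaufman–Solovay theorem on sets of uniqueness (see [KL]).

### 4.1 Reduction to one jump

Let $\tau$ and $\xi$ violate (PB). We may assume that $\xi$ takes nonnegative integer values. Put $w_k=P(\xi=k\mid\mathcal F_{\tau-})$. The event
$$\Omega_0=\{\tau<\infty,\ w_k>0\text{ for infinitely many }k\}\in\mathcal F_{\tau-}$$
has positive probability, since otherwise $\max\{k:w_k>0\}$ would dominate $\xi$. Also $\tau>0$, because $\mathcal F_0$ is trivial.

On $\Omega_0$, let $\eta$ be the position of $\xi$ in the increasing list of indices $k$ with $w_k>0$. Relabel the values of $\eta$ by the set $\Sigma$ of finite sequences of positive integers.

Write $o$ for the empty sequence, $sn$ for the $n$th child of $s$, and $\mathrm{Ch}(s)=\{sn:n\ge1\}$. Define
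$$a_o=1,\qquad a_{sn}=2^{-n},\qquad p_{sn}=2^{-n}a_sp_s .$$
From the second generation on, each generation has at most half the mass of the preceding one. We can therefore choose $p_o\in(0,1)$ so that $p$ is a probability on $\Sigma$.

All assertions of Theorem B are invariant under equivalent changes of $P$. Use the density equal to $p_s/P(\eta=s\mid\mathcal F_{\tau-})$ on $\Omega_0\cap\{\eta=s\}$ and to $1$ off $\Omega_0$. We may then assume
$$P(\eta=s\mid\mathcal F_{\tau-})=p_s\quad\text{on }\Omega_0.\tag{2}$$
The one-period model is the case $\Omega=\Omega_0=\Sigma$, $P=p$, $\tau=1$, with $\mathcal F_t$ trivial for $t<1$.

For bounded $h:\Sigma\to\mathbb R$, put $S^h=1_{\Omega_0}h(\eta)1_{[\tau,1]}$. Write $\langle q,h\rangle=\sum_sq(s)h(s)$.

**Lemma 3.** *For a family of assets $S^h$, each of $\mathcal M\ne\emptyset$ and $\mathcal Z\ne\emptyset$ is equivalent to the existence of a finite measure $q$ on $\Sigma$, with full support, that annihilates all the payoffs $h$.*

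*Proof.* Given $q$, normalize it. Let $dQ/dP$ equal $q(\eta)/p_\eta$ on $\Omega_0$ and $1$ elsewhere. For bounded predictable $H$, the variable $H_\tau$ is $\mathcal F_{\tau-}$-measurable, so $E_Q(H\cdot S^h)_1=0$. Thus all assets are $Q$-martingales. By the Ansel–Stricker lemma $Q\in\mathcal M$, and its density process lies in $\mathcal Z$.

Conversely, let $Z\in\mathcal Z$. Choose a stopping time $\sigma$ such that $Z^\sigma$ is a martingale and $A=\Omega_0\cap\{\tau\le\sigma\}$ has positive probability. Under $Q=Z^\sigma_1\cdot P$, both $\pm(S^h)^\sigma$ are supermartingales. Hence $q(s)=Q(A,\eta=s)$ annihilates each $h$. It has full support by (2), since $A\in\mathcal F_{\tau-}$. ∎

In such a market, every $X\in\mathcal X_*$ has the form
$$X=1_{\Omega_0}F(\eta)1_{[\tau,1]},$$
where the variables $F(s)\ge-1$ are $\mathcal F_{\tau-}$-measurable. Indeed, integrating $H$ multiplies $F$ by $H_\tau$. By (2), convergence of such processes implies convergence in probability of each coordinate $F(s)$ on $\Omega_0$. We call $F$ the *payoff* of $X$. Statements about payoffs are understood a.s. on $\Omega_0$.

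### 4.2 The assets

Define
$$e_o=1_{\{o\}},\qquad f_o=1_{\mathrm{Ch}(o)}-2\cdot1_{\{o\}},$$
and, for $s\ne o$,
$$e_s=1_{\{s\}}-\frac{p_s}{p_o}1_{\{o\}},\qquad f_s=1_{\mathrm{Ch}(s)}-a_s1_{\{s\}} .$$
Since $\sum_np_{sn}=a_sp_s$, every $s\in\Sigma$ satisfies
$$\sum_{n\ge1}e_{sn}=f_s+a_se_s.\tag{3}$$
The series converges pointwise, with partial sums in $[-1,1]$.

Let $(h_i)$ enumerate all the $f_s$ and all the $e_s$ with $s\neq o$, and put $S^i=S^{h_i}$. A *tree* is a nonempty subset $T\subset\Sigma$ closed under initial segments. Associate with it the submarket
$$I(T):\qquad\{f_s:s\in\Sigma\}\cup\{e_s:s\notin T\}.$$

Define numbers $c_s$ and finite measures $y_s$ by
$$c_o=p_o,\qquad c_{sn}=2^{-n}c_s,\qquad y_o=p,\qquad y_{sn}=y_s+c_s\delta_{sn}.$$
Then $\langle y_s,e_t\rangle$ equals $c_t/a_t$ if $t$ is an initial segment of $s$, including $t=s$, and equals $0$ otherwise. By (3),
$$\langle y_s,f_t\rangle=0\qquad(t\ne s).\tag{4}$$
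In particular, any finitely many $h_i$ are annihilated by $y_{(n)}$ for all large $n$. By Lemma 3, every finite submarket has an equivalent martingale measure.

### 4.3 Proof of (a)

We claim that $I(T)$ has an equivalent martingale measure if and only if $T$ has an infinite branch.

Suppose $o=s_0,s_1,\dots$ is a branch. The measure
$$q=p+\sum_{k\ge0}c_{s_k}\delta_{s_{k+1}}$$
has full support. It is finite because $c_{s_k}\le2^{-k}$. As the $\ell^1$-limit of the $y_{s_k}$, it annihilates all $f_t$ and all $e_t$ with $t\notin T$.

Conversely, suppose a finite measure $q$ with full support annihilates $I(T)$. By (3) and dominated convergence,
$$a_s\langle q,e_s\rangle=\sum_n\langle q,e_{sn}\rangle.\tag{5}$$
Now $\langle q,e_o\rangle=q(o)>0$. Repeated use of (5) gives an infinite branch along which $\langle q,e_s\rangle\ne0$. All its nodes must belong to $T$. Lemma 3 now proves the claim.

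By Lemma 3, the two sets in (a) coincide. They are the projection of a Borel subset of $2^{\mathbb N}\times\ell^1(\Sigma)$, so they are analytic. The trees with an infinite branch form a complete analytic set [Ke, Theorem 27.1], and $T\mapsto I(T)$ is continuous. This proves (a).

### 4.4 Proof of (b)

For a tree without infinite branches, put $\rho(s)=0$ for $s\notin T$, and
$$\rho(s)=\sup_n\big(\rho(sn)+1\big)\qquad(s\in T).$$
Let $T_1=\{o\}$. For $1<\alpha<\omega_1$, list each ordinal in $[1,\alpha)$ infinitely often as $(\beta_n)$. Form $T_\alpha$ by placing a copy of $T_{\beta_n}$ at the $n$th child of the root.

In $T_\alpha$ we have $\rho(o)=\alpha$. Whenever $1\le\beta<\rho(s)$, infinitely many children of $s$ have rank $\beta$. We work in the market $I(T_\alpha)$.

**Claim 1.** *For every $s$, both $\pm S^{e_s}$ belong to $\operatorname{cone}\mathcal X_{\rho(s)}$.*

If $s\notin T_\alpha$, the asset is traded. Otherwise use induction on $\rho(s)$. The processes
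$$\pm a_s^{-1}\Big(\sum_{n\le N}S^{e_{sn}}-S^{f_s}\Big)$$
are nonnegative combinations of elements of lower levels. They are bounded by $3/a_s$, uniformly in $N$, and converge to $\pm S^{e_s}$ by (3). This proves the claim.

**Claim 2.** *If $1\le\gamma\le\rho(s)$, the payoff of every $X\in\mathcal X_\gamma$ satisfies*
$$\langle y_s,F\rangle\le c_s.\tag{6}$$

Use induction on $\gamma$, simultaneously for all $s$. Since payoffs are at least $-1$, Fatou's lemma reduces the proof to $X\in[\mathcal X_\beta]$ for some $\beta<\gamma$. For every $n$,
$$\langle y_s,F\rangle=\langle y_{sn},F\rangle-c_sF(sn)\le\langle y_{sn},F\rangle+c_s.\tag{7}$$

If $\beta=0$, then $F$ is a combination of finitely many traded payoffs. Since $s\in T_\alpha$, the measure $y_{sn}$ annihilates every traded payoff except possibly $f_{sn}$ and $e_{sn}$. Thus $\langle y_{sn},F\rangle=0$ for large $n$, and (7) gives (6).

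If $\beta\ge1$, write $X=\sum_jH^j\cdot X^j$ with $X^j\in\mathcal X_\beta$, and put $\lambda=\sum_j\|H^j\|_\infty$. For the infinitely many $n$ with $\rho(sn)=\beta$, induction gives
$$\langle y_{sn},F\rangle\le\lambda c_{sn}=\lambda2^{-n}c_s.$$
Letting $n\to\infty$ in (7) proves (6).

Apply (6) at the root. By (2), $EX_1\le p_o$ for every $X\in\mathcal X_\alpha$. This gives NAA(α).

Next let $\beta<\alpha$, and let $X\in\operatorname{cone}\mathcal X_\beta$ satisfy $X_1\ge g-\varepsilon$, where $g\in L^\infty_+$. Since $X$ has a single jump, $X\ge-\varepsilon$. Hence $X/\varepsilon\in\mathcal X_\alpha$, and $Eg\le2\varepsilon$. This proves NFLVR(β).

Finally, Claim 1 puts a positive multiple of $S^{e_o}\ge0$ in $\mathcal X_\alpha$. Since $T_\alpha$ has no infinite branch, Section 4.3 gives $\mathcal Z=\mathcal M=\emptyset$.

### 4.5 Proof of (c)

Remove $f_o$ from $I(T_{\alpha+1})$. The remaining payoffs are annihilated by $p$, so $P\in\mathcal M$.

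For $Q\in\mathcal M$, the measure $q(s)=Q(\Omega_0,\eta=s)$ satisfies (5) for all $s\ne o$. As the tree has no infinite branch, $\langle q,e_s\rangle=0$ for all $s\ne o$. Thus $q=Q(\Omega_0)p$. In the one-period model, the martingale measure is therefore unique.

Let $g$ be the indicator of $\Omega_0\cap\{\eta\in\mathrm{Ch}(o)\}$. Then $\sup_{\mathcal M}E_Qg\le p_o$.

Suppose $x+\lambda X_1\ge g$ with $\lambda\ge0$ and $X\in\mathcal X_\alpha$. Removing an asset only shrinks the levels, so (6) remains valid. Integrating the payoff inequality against $y_{(n)}$, where $\rho((n))=\alpha$, gives
$$x(1+p_o)+\lambda2^{-n}p_o\ge2p_o.$$
There are infinitely many such $n$. Hence $x\ge2p_o/(1+p_o)>p_o$. ∎

### 4.6 Proof of the corollaries

For B1, the submarkets with a certificate form an analytic set. The complement of a complete analytic set is not analytic. So the two sets cannot coincide.

For B2, use the one-period model and the finite σ-algebras $\mathcal H_n=\sigma(h_1,\dots,h_n)$. Given $I$, let the $n$th small market live on $(\Sigma,\mathcal H_n,P)$ and trade the $h_i$ with $i\in I$ and $i\le n$. These markets are arbitrage-free.

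The restrictions of any $Q\in\mathcal M(I)$ form a bicontiguous sequence of martingale measures. Conversely, the densities $z_n$ of a bicontiguous sequence are uniformly integrable. A weak $L^1$-limit $z$ of a subsequence satisfies $E[zh_i]=0$ for $i\in I$. Every singleton eventually belongs to $\mathcal H_n$, so contiguity forces $z>0$. Thus a bicontiguous sequence exists exactly when $\mathcal M(I)\ne\emptyset$.

Bicontiguity of a given sequence is a Borel property: it says that $(z_n)$ is uniformly integrable and $(1/z_n)$ is bounded in probability. A Borel selection rule would therefore make $\{I:\mathcal M(I)\ne\emptyset\}$ Borel, contradicting Theorem B(a). ∎

## 5. Proof of Theorems C and D

### 5.1 One round suffices in tame markets

Clearly $\mathcal X_*\subset\{X\in\operatorname{cl}\mathcal G:X\ge-1\}$. Take $X$ in the latter set. Choose $X^n\in\mathcal G$ converging to $X$ so fast that
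$$\sum_nP\Big(\sup_t|X^{n+1}_t-X^n_t|>4^{-n}\Big)<\infty .$$
Apply tameness to $2^n(X^{n+1}-X^n)$. We obtain a real predictable $L$ with
$$|\Delta(X-X^n)|\le2^{1-n}L .$$
Put $U^n=1_{\{L\le n\}}\cdot X^n\in\mathcal G$. Then
$$U^n-X=1_{\{L\le n\}}\cdot(X^n-X)-1_{\{L>n\}}\cdot X\longrightarrow0.$$
Choose $\varepsilon_n\to0$, with $\varepsilon_n\ge n2^{1-n}$, such that
$$\sigma_n=\inf\{t:|U^n_t-X_t|>\varepsilon_n\}$$
satisfies $P(\sigma_n<\infty)\to0$.

Before $\sigma_n$ we have $U^n\ge X-\varepsilon_n$. At $\sigma_n$, either $L>n$ and $U^n$ does not jump, or $\Delta U^n\ge\Delta X-\varepsilon_n$. In both cases $(U^n)^{\sigma_n}\ge-1-2\varepsilon_n$. Hence $(U^n)^{\sigma_n}/(1+2\varepsilon_n)$ lies in $\mathcal X_0$ and converges to $X$. This proves the first assertion of Theorem C.

Tameness also gives the hypothesis of the next lemma, by taking a sequence with one nonzero term.

**Lemma 4.** *Suppose each $|\Delta S^i|$ is dominated by a real predictable process. Then $\mathcal M$ is the set of equivalent σ-martingale measures. A strictly positive local martingale $Z$ with $Z_0=1$ lies in $\mathcal Z$ exactly when every $ZS^i$ is a σ-martingale. For locally bounded assets, "σ-martingale" can be replaced by "local martingale".*

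*Proof.* Let $|\Delta S^i|\le L$ and $\phi=(1+L)^{-1}$, taking instead $\phi=1$ in the locally bounded case. Then $U=\phi\cdot S^i$ is locally bounded.

Let $Z\in\mathcal Z$, and suppose $U^\sigma$ is bounded. For small $\varepsilon$, both $Z(1\pm\varepsilon U^\sigma)$ are supermartingales. Their sum is a local martingale, so both are local martingales. Thus $ZU$ is a local martingale, and so is
$$\phi\cdot\big(Z_-\cdot S^i+[Z,S^i]\big)=ZU-U_-\cdot Z.$$
Integration by parts shows that $ZS^i$ is a σ-martingale, and a local martingale when $\phi=1$.

Conversely, suppose all $ZS^i$ are σ-martingales. For $X\in\mathcal X_0$, integration by parts makes $Z(1+X)$ a nonnegative σ-martingale, hence a supermartingale.

For $\mathcal M$, apply the same argument under $Q$ with $Z=1$. ∎

Theorem A now gives C(a) and C(b), except for the drift condition, which is treated in Section 5.3.

### 5.2 The four classes are tame

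Case 1 is trivial. For the others, take $X^n$ as in the definition of tameness and put $u=\sup_n|\Delta X^n|$. This process is optional and real-valued. It exceeds $1$ at only finitely many times a.s. Enumerate these by successive stopping times $\tau_k$, with $\tau_0=0$.

In cases 2 and 3 it suffices to dominate each $u_{\tau_k}$ by a real $\mathcal F_{\tau_k-}$-measurable variable. Such a variable has the form $L^k_{\tau_k}$ with $L^k\ge0$ real and predictable. Then
$$L=1+\sum_kL^k1_{]\tau_{k-1},\tau_k]}$$
dominates $u$. In case 2, (PB) supplies these variables.

In case 3, fix $\tau=\tau_k$ and work on $\{\tau<\infty\}$. Write $u_\tau=\sup_n|v_n^\top\xi|$, where $\xi=\Delta R_\tau$ is bounded and the $v_n$ are $\mathcal F_{\tau-}$-measurable. We may project the $v_n$ onto the range of $B=E[\xi\xi^\top\mid\mathcal F_{\tau-}]$, which contains $\xi$ a.s.

On $\{\sup_n|v_n|=\infty\}$, choose an $\mathcal F_{\tau-}$-measurable subsequence along which $|v_n|\to\infty$ and $v_n/|v_n|\to v$. Since $u_\tau<\infty$, we get $v^\top\xi=0$ there, and hence $v^\top Bv=0$. This is impossible for a unit vector in the range of $B$. Therefore $\|\xi\|_\infty\sup_n|v_n|$ is a finite bound of the required kind.

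In case 4, write $u=\sum_ku^k\Delta N^k$ with predictable $u^k\in[0,\infty]$. Set $u^k=0$ where the intensity of $N^k$ vanishes. The counting process $\sum_k1_{\{u^k>1\}}\cdot N^k$ is finite, so its compensator is finite. Consequently
$$\delta\int_0^1\#\{k:u^k_t>1\}\,dt<\infty .$$
Also $1_{\{u^k=\infty\}}\cdot N^k=0$, so $u^k<\infty$ holds $dP\,dt$-a.e. Thus $L=\sup_ku^k$ is finite outside a predictable $dP\,dt$-null set. No $N^k$ jumps on that set, and we put $L=0$ there.

### 5.3 The drift condition

For finite $J$, let $(b,c,K)$ be the differential characteristics of $S^J$ with respect to a predictable clock $A$ and the truncation $\chi(x)=x1_{\{|x|\le1\}}$ [JS, II.2.9]. For $\theta\in(0,1)$ and $\pi\in\mathbb R^J$, put
$$\gamma_\theta(\pi)=\theta\pi^\top b-\frac{\theta(1+\theta)}2\pi^\top c\pi+\int\Big(1-(1+\pi^\top x)^{-\theta}-\theta\pi^\top\chi(x)\Big)K(dx).$$
Here $(1+u)^{-\theta}=\infty$ for $u\le-1$. The integrand is at most $1_{\{|x|>1\}}$, so $\gamma_\theta$ takes values in $[-\infty,\infty)$. Define the $[0,\infty]$-valued increasing process
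$$\Gamma^{J,\theta}=\Big(\sup_\pi\gamma_\theta(\pi)\Big)\cdot A .$$
By measurable projection and selection, the supremum has a predictable version. There are also bounded predictable $\pi^k$ with $0\le\gamma_\theta(\pi^k)\uparrow\sup_\pi\gamma_\theta(\pi)$, $dP\,dA$-a.e.

The drift condition is
$$\lim_{\theta\downarrow0}\ \sup_J P\big(\Gamma_1^{J,\theta}>\varepsilon\big)=0\qquad\text{for every }\varepsilon>0.\tag{D}$$
It is a primal counterpart of the Hellinger criteria in [KK] and [JS, Chapter V]. For continuous prices, $\sup_\pi\gamma_\theta$ is $\theta/(2+2\theta)$ times the squared market price of risk. Then (D) reduces to the conditions of [R, Section 5] and [K2].

**Lemma 5.** *In every market, NAA(0) is equivalent to (D).*

*Proof.* Let $W=\mathcal E(\pi\cdot S^J)$ be strictly positive. Itô's formula shows that, whenever $W^{-\theta}$ is special, its drift is
$$-\big(W_-^{-\theta}\gamma_\theta(\pi)\big)\cdot A.\tag{8}$$
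If $\pi$ is bounded and $\gamma_\theta(\pi)\ge0$, the upper bound on the integrand makes the jump integral absolutely integrable against $K\,dA$. In that case $W$ is strictly positive and $W^{-\theta}$ is special.

Assume NAA(0), so that $d(M)=\sup_{X\in\mathcal X_0}P(1+X_1>M)\to0$ as $M\to\infty$. Take $\pi=\pi^k$ and $\Lambda=\gamma_\theta(\pi)\cdot A$. By (8) and multiplicative decomposition, $W^{-\theta}/\mathcal E(-\Lambda)$ is a positive local martingale. Since $0<\mathcal E(-\Lambda)\le e^{-\Lambda}$, we have $E[e^{\Lambda_1}W_1^{-\theta}]\le1$. Hence
$$M^\theta\ge P(W_1\le M)+\varepsilon P(\Lambda_1>\varepsilon,\ W_1\le M).$$
Letting $k\to\infty$ gives
$$P(\Gamma^{J,\theta}_1>\varepsilon)\le d(M)+\frac{M^\theta-1+d(M)}{\varepsilon}.$$
Let $\theta\downarrow0$ and then $M\to\infty$ to obtain (D).

Conversely, let $X\in\mathcal X_0$ use the assets $J$, and write $\Gamma=\Gamma^{J,\theta}$. The process $X'=1_{\{\Gamma\le\varepsilon\}}\cdot X$ is $X$ stopped at, or just before, a stopping time. So $X'\ge-1$, and $X'=X$ on $\{\Gamma_1\le\varepsilon\}$.

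Put $W=1+X'/2$. Then $W^{-\theta}\le2^\theta$, and (8) gives $EW_1^{-\theta}\ge1-2^\theta\varepsilon$. Also $W_1^{-\theta}\le2^\theta1_{\{W_1\le M\}}+M^{-\theta}$. Therefore
$$P(1+X_1/2>M)\le1-2^{-\theta}+\varepsilon+M^{-\theta}+P(\Gamma_1>\varepsilon).$$
Take the supremum over $X$. Then let $M\to\infty$, $\theta\downarrow0$ and $\varepsilon\downarrow0$, in that order. Under (D), this gives NAA(0). ∎

This completes the proof of Theorem C.

### 5.4 Proof of Theorem D

If (PB) holds, every market is tame. Theorem C then gives assertions 2 and 3, and assertion 4 with $\alpha=1$.

If (PB) fails, Theorem B(b) at level $2$ contradicts assertions 2 and 3. At level $\alpha+1$, it contradicts assertion 4 for any proposed $\alpha$. ∎
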